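\documentclass[oneside,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Min}{Min}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rigidity of irreducible Voronoi parallelohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Let $P$ be an irreducible Voronoi parallelohedron of dimension $d$. We prove that no nonzero quadratic form vanishes on all facet vectors of $P$, and that two proper subgroups of the lattice cannot cover these vectors. It follows that $P$ has at least $d(d+1)$ facets, a bound that is sharp for every $d$, and that the Delaunay graph of the lattice is infinitesimally rigid. We also prove that a linear map which lengthens no facet vector cannot decrease the theta series of a lattice.
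\end{abstract}

\maketitle

\section{Introduction}

A convex polytope is a {\it parallelohedron} if its translates form a face-to-face tiling of $\E^d$. Minkowski~\cite{Min1897} showed that such a polytope has at most $2(2^d-1)$ facets. Direct sums can have far fewer, the cube having only $2d$. The subject of this paper is the converse phenomenon: for the Voronoi cell of a lattice, a scarcity of facets always forces a direct sum decomposition.

\subsection{Notation and general properties}\hspace*{\fill}

Throughout, $d\geq1$, $\Lambda\subset\E^d$ is a lattice of rank $d$, $\Lambda^*$ is the dual lattice, and
$$P=\{z\in\E^d:\ |z|\leq|z-x|\ \text{ for all } x\in\Lambda\}$$
is the {\it Voronoi parallelohedron} of $\Lambda$. A vector $s\in\Lambda$ is a {\it facet vector} if $P\cap(P+s)$ is a facet of $P$. This facet is orthogonal to $s$. The set of all facet vectors is denoted by $S$.

A {\it parity class} is a coset $c\in\Lambda/2\Lambda$. We write $\mu(c)$ for the least value of $|x|^2$ on $c$, and $\Min(c)$ for the set of vectors attaining it. Two standard facts will be used.

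\begin{enumerate}
\item[1.] A nonzero vector $s\in\Lambda$ belongs to $S$ if and only if $\Min(s+2\Lambda)=\{s,-s\}$. This is Voronoi's criterion; see~\cite[Theorem~2]{CS1992}.
\item[2.] If $\Lambda$ is an orthogonal direct sum of nonzero sublattices $\Lambda_1,\ldots,\Lambda_k$, then $P$ is the direct sum of their Voronoi parallelohedra, and $S$ is the union of their sets of facet vectors.
\end{enumerate}

\begin{defn}
The {\it Delaunay graph} of $\Lambda$ has vertex set $\Lambda$ and edges $[x,x+s]$, where $x\in\Lambda$, $s\in S$. A {\it flex} of this graph is a map $u:\Lambda\to\E^d$ such that
$$\ip{u(x+s)-u(x)}{s}=0\qquad\text{for all }x\in\Lambda,\ s\in S.$$
A flex is {\it trivial} if $u(x)=Jx+b$ with $J$ skew-symmetric. The graph is {\it infinitesimally rigid} if all its flexes are trivial.
\end{defn}

No periodicity or growth condition is imposed on $u$.

\subsection{Voronoi's Conjecture}\hspace*{\fill}

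\begin{conj}[G.~Voronoi, \cite{Vor1908}]\label{conj:voronoi}
Every parallelohedron is an affine image of a Voronoi parallelohedron.
\end{conj}

Voronoi settled the primitive case. Among the later results are the proofs for zonotopes by R.~Erdahl~\cite{Erd1999}, for $3$-irreducible parallelohedra by A.~Ordine~\cite{Ord2005}, for the Minkowski sum of a Voronoi parallelohedron and a segment by A.~Magazinov~\cite{Mag2013}, and for $d=5$ by A.~Garber~\cite{Gar2025}.

We do not settle Conjecture~\ref{conj:voronoi}. Our theorems are about Voronoi parallelohedra, and they strengthen the reducibility criteria on which~\cite{Mag2013} is built.

\subsection{Reducibility of parallelohedra}\hspace*{\fill}

\begin{defn}
$P$ is {\it reducible} if it is a direct sum $P_1\oplus P_2$ of two polytopes of positive dimension. $\Lambda$ is {\it decomposable} if it is an orthogonal direct sum of two nonzero sublattices.
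\end{defn}

By property~2, an irreducible $P$ has an indecomposable lattice. The converse also holds (see Corollary~\ref{cor:same}).

Ordine~\cite{Ord2005} proved that a parallelohedron is reducible if its facet vectors lie in the union of two complementary proper subspaces. For Voronoi parallelohedra, Magazinov removed the requirement that the subspaces be complementary.

\begin{thm}[{A.~Magazinov, \cite[Theorem~1.9]{Mag2013}}]\label{thm:mag}
If $S$ lies in the union of two hyperplanes through the origin, then $P$ is reducible.
\end{thm}

Such a pair of hyperplanes is called a {\it cross} in~\cite{Mag2013}. A cross is the zero set of a quadratic form of rank at most two. It also cuts out two proper subgroups of $\Lambda$. We show that each of these two properties alone implies reducibility.

\subsection{Main results}\hspace*{\fill}

\begin{thm}\label{thm:quadric}
Let $P$ be an irreducible Voronoi parallelohedron. If a quadratic form $B$ vanishes on all facet vectors of $P$, then $B=0$.
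\end{thm}

\begin{thm}\label{thm:subgroups}
Let $P$ be an irreducible Voronoi parallelohedron. Then $S$ is not contained in the union of two proper subgroups of $\Lambda$.
\end{thm}

The subgroups in Theorem~\ref{thm:subgroups} may have finite index. Theorem~\ref{thm:quadric} says that the lengths of the facet vectors determine the metric. It gives a counterpart to Minkowski's upper bound.

\begin{cor}\label{cor:facets}
An irreducible Voronoi parallelohedron of dimension $d$ has at least $d(d+1)$ facets. The Voronoi parallelohedron of the root lattice $A_d$ attains this bound.
\end{cor}

The two theorems together give an analogue for lattices of the Cauchy--Dehn rigidity theorem. The Delaunay cells need not be simplices, and single cells may well be flexible.

\begin{thm}\label{thm:rigid}
The Delaunay graph of $\Lambda$ is infinitesimally rigid if and only if $P$ is irreducible.
\end{thm}

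The last theorem is a version of our method with inequalities in place of equations. It holds for all lattices.

\begin{thm}\label{thm:contraction}
Let $L$ be an invertible linear map of $\E^d$ such that $|Ls|\leq|s|$ for all $s\in S$. Then for every parity class $c$ and every $t>0$
$$\sum_{x\in c}e^{-t|Lx|^2}\ \geq\ \sum_{x\in c}e^{-t|x|^2},$$
with equality only if $L$ is orthogonal.
\end{thm}

Note that $L$ is allowed to lengthen lattice vectors outside $S$.

Apart from Theorem~\ref{thm:mag}, the closest earlier results known to us are the following. M.~Dutour Sikiri\'c and M.~Kummer~\cite[Lemma~3.1]{DK2022} showed that a quadratic form with a zero in every parity class vanishes identically. This is Theorem~\ref{thm:quadric} for parallelohedra with the maximal number $2(2^d-1)$ of facets. For zonotopes, Theorem~\ref{thm:subgroups} is related to Tutte's path theorem for matroids~\cite{Tut1958}. Theorem~\ref{thm:quadric} is a discrete counterpart of a classical fact (see R.~Sasaki~\cite{Sas1983}): the map given by the second order theta constants has injective differential exactly at the indecomposable principally polarized abelian varieties.

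\subsection{Sketch of the argument}\hspace*{\fill}

Each of the two covering hypotheses says that a certain function $f$ vanishes on the finite set $S$. In Section~\ref{sec:parity} we show that $f$ then has zero sum over every sphere in every parity class. This is the main new step. Its tool is the substitution behind the classical duplication formula for theta functions.

The vanishing of these sums is an identity for the Riemann theta function of $\Lambda$. Section~\ref{sec:theta} shows that the zero divisor of this function is irreducible if $\Lambda$ is indecomposable. In Section~\ref{sec:proofs} standard properties of irreducible theta divisors then force $f$ to be trivial. Theorems~\ref{thm:rigid} and~\ref{thm:contraction} are proved in Sections~\ref{sec:rigid} and~\ref{sec:contraction}.

\section{Sums over parity classes}\label{sec:parity}

Let $c$ be a parity class. The substitution
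\begin{equation}\label{eq:subst}
x=u+v,\qquad y=u-v
\end{equation}
is a bijection between the pairs $(x,y)\in c\times c$ and the pairs $(u,v)\in\Lambda\times\Lambda$ with $u+v\in c$. It satisfies
\begin{equation}\label{eq:norms}
|x|^2+|y|^2=2|u|^2+2|v|^2 .
\end{equation}

\begin{defn}
An even function $f:\Lambda\to\R$ with $f(0)=0$ is {\it admissible} if there is a function $g:\Lambda\to\R$ with $g(0)=2$ such that
\begin{equation}\label{eq:adm}
f(u+v)+f(u-v)=f(u)g(v)+g(u)f(v)\qquad\text{for all }u,v\in\Lambda .
\end{equation}
\end{defn}

We need two examples.

\begin{enumerate}
\item[(a)] A quadratic form is admissible, with $g\equiv2$.
\item[(b)] Let $a,b\in\E^d$, $\varphi(x)=\cos2\pi\ip xa$ and $\psi(x)=\cos2\pi\ip xb$. Then $f=\varphi-\psi$ is admissible, with $g=\varphi+\psi$. Indeed, both sides of (\ref{eq:adm}) are equal to $2\varphi(u)\varphi(v)-2\psi(u)\psi(v)$.
\end{enumerate}

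For a parity class $c$ and a real number $\rho$ put
$$f_c(\rho)=\sum_{x\in c,\ |x|^2=\rho}f(x).$$

\begin{lem}\label{lem:shells}
If an admissible function $f$ vanishes on $S$, then $f_c(\rho)=0$ for all $c$ and $\rho$.
\end{lem}

\begin{proof}
Suppose not. The values of $|x|^2$ on $\Lambda$ form a closed discrete set, so there is a least $\rho$ such that $f_c(\rho)\neq0$ for some $c$. Fix such a class $c$. Put $\mu=\mu(c)$ and $n=|\Min(c)|$. Then $\mu\leq\rho$, and $\rho>0$ because $f(0)=0$.

We compute in two ways the finite sum
$$\Sigma=\sum\bigl(f(x)+f(y)\bigr),$$
taken over all $(x,y)\in c\times c$ with $|x|^2+|y|^2=\rho+\mu$.

By symmetry, $\Sigma=2\sum_{y\in c}f_c(\rho+\mu-|y|^2)$. The argument of $f_c$ is less than $\rho$ unless $y\in\Min(c)$. By the minimality of $\rho$,
\begin{equation}\label{eq:first}
\Sigma=2n\,f_c(\rho).
\end{equation}

Now apply (\ref{eq:subst}), (\ref{eq:norms}) and (\ref{eq:adm}). The range of the pairs $(u,v)$ is symmetric in $u$ and $v$. For a fixed $v$ the vector $u$ runs through a sphere in the parity class $c-v$. Hence
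$$\Sigma=2\sum_{v\in\Lambda}g(v)\,f_{c-v}\Bigl(\frac{\rho+\mu}2-|v|^2\Bigr).$$
Here the argument is less than $\rho$ unless $\mu=\rho$ and $v=0$. Therefore
\begin{equation}\label{eq:second}
\Sigma=0\ \text{ if }\mu<\rho,\qquad \Sigma=4f_c(\rho)\ \text{ if }\mu=\rho .
\end{equation}

Since $f_c(\rho)\neq0$, comparing (\ref{eq:first}) with (\ref{eq:second}) gives $\mu=\rho$ and $n=2$. By Voronoi's criterion, $\Min(c)=\{s,-s\}$ for some $s\in S$. But then $f_c(\rho)=2f(s)=0$, a contradiction.
\end{proof}

\section{The theta divisor of a lattice}\label{sec:theta}

Extend the scalar product of $\E^d$ to a complex bilinear form on $\C^d=\E^d+i\E^d$. Put
$$e_x(z)=\exp\bigl(-\pi|x|^2+2\pi i\ip xz\bigr),\qquad \theta(z)=\sum_{x\in\Lambda}e_x(z).$$
The entire function $\theta$ is even and $\Lambda^*$-periodic, and for $y\in\Lambda$
$$\theta(z+iy)=\exp\bigl(\pi|y|^2-2\pi i\ip yz\bigr)\,\theta(z).$$
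So its zeros define a divisor $\Theta$ on the complex torus
$$A=\C^d/\Gamma,\qquad \Gamma=\Lambda^*+i\Lambda .$$
The imaginary part of the Hermitian form $H(z,w)=\ip z{\bar w}$ is integral and unimodular on $\Gamma$. Thus $H$ is a principal polarization of $A$. The function $\theta$ is the Riemann theta function, and $\Theta$ is a theta divisor.

We use three classical facts about principally polarized abelian varieties. They are the Decomposition Theorem~\cite[\S4.3]{BL2004}, the definition of principality~\cite[\S2.4, \S4.1]{BL2004}, and the dominance of the Gauss map~\cite[\S4.4]{BL2004}.

\begin{enumerate}
\item[(T1)] $\Theta$ is reduced. Let $Z_1,\ldots,Z_k$ be its irreducible components. Then $A$ is a product of $k$ nonzero principally polarized abelian varieties, and $Z_j$ is the preimage of a theta divisor of the $j$-th factor. Explicitly, $\C^d$ is an $H$-orthogonal direct sum of nonzero complex subspaces $W_1,\ldots,W_k$, the lattice $\Gamma$ is the direct sum of the lattices $\Gamma_j=\Gamma\cap W_j$, and the group of translations preserving $Z_j$ is the image of $\bigoplus_{l\neq j}W_l$ in $A$.
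\item[(T2)] If $\alpha\in\C^d$ and $\Theta+\alpha=\Theta$, then $\alpha\in\Gamma$.
\item[(T3)] If $\Theta$ is irreducible, then the lines $\C\,\nabla\theta(z)$, where $z$ runs through the smooth points of $\Theta$, form a Zariski dense subset of $\mathbb P^{d-1}$.
\end{enumerate}

A decomposition of $A$ as in (T1) need not a priori be defined over the reals. The next lemma shows that it is.

\begin{lem}\label{lem:irreducible}
If $\Lambda$ is indecomposable, then $\Theta$ is irreducible.
\end{lem}

\begin{proof}
We keep the notation of (T1) and let $\kappa(z)=\bar z$. The map $\kappa$ preserves $\Gamma$ and $H$-orthogonality. Since $\theta$ is even, $\theta(\bar z)=\overline{\theta(z)}$. Hence $\kappa$ permutes the components $Z_j$, and so it permutes their stabilizers. The space $W_j$ is the orthogonal complement of the tangent space to the stabilizer of $Z_j$. Thus $\kappa$ permutes the spaces $W_j$ and the lattices $\Gamma_j$.

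For $\gamma=a+iy$ with $a\in\Lambda^*$ and $y\in\Lambda$ we have
\begin{equation}\label{eq:mod2}
\gamma-\kappa\gamma=2iy\in2\Gamma .
\end{equation}
Suppose that $\kappa\Gamma_j=\Gamma_l$ with $l\neq j$, and take $\gamma\in\Gamma_j\setminus2\Gamma_j$. The $\Gamma_j$-component of $\gamma-\kappa\gamma$ is $\gamma$, which contradicts (\ref{eq:mod2}). So $\kappa$ preserves every $W_j$. Consequently $W_j=U_j+iU_j$, where the spaces $U_j=W_j\cap\E^d$ are nonzero and pairwise orthogonal.

Let $y\in\Lambda$ and write $iy=\gamma_1+\ldots+\gamma_k$ with $\gamma_j\in\Gamma_j$. Applying $\kappa$ gives $\kappa\gamma_j=-\gamma_j$ for each $j$. Hence $\gamma_j\in\Gamma\cap iU_j=i(\Lambda\cap U_j)$. Therefore $\Lambda$ is the orthogonal direct sum of the lattices $\Lambda\cap U_j$. Each of them is nonzero, because $\Lambda$ spans $\E^d$. As $\Lambda$ is indecomposable, $k=1$.
\end{proof}

\section{Quadratic forms and subgroups}\label{sec:proofs}

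\begin{lem}\label{lem:identity}
Let $f$ be an admissible function of at most polynomial growth that vanishes on $S$. Then
$$\sum_{x,y\in\Lambda}f(x-y)\,e_x(z)\,e_y(z)=0\qquad\text{for all }z\in\C^d .$$
\end{lem}

\begin{proof}
The series converges absolutely. Put $p=x+y$ and $m=x-y$. For a fixed $p\in\Lambda$ the vector $m$ runs through the parity class $p+2\Lambda$, and $|x|^2+|y|^2=\frac12(|p|^2+|m|^2)$. So the series equals
$$\sum_{p\in\Lambda}\ex p\,\sum_{m\in p+2\Lambda}f(m)\,e^{-\pi|m|^2/2},\qquad\text{where }\ \ex p=e^{-\pi|p|^2/2+2\pi i\ip pz}.$$
Each inner sum is zero by Lemma~\ref{lem:shells}.
\end{proof}

In the next two proofs we use only that $\Lambda$ is indecomposable. By Lemma~\ref{lem:irreducible}, the divisor $\Theta$ is then irreducible.

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
Extend $B$ to a complex quadratic form on $\C^d$, and let $B(\cdot,\cdot)$ be its symmetric bilinear form. We have
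$$B(x-y)=B(x)+B(y)-2B(x,y),\qquad \sum_{x\in\Lambda}e_x(z)\,x=\frac{\nabla\theta(z)}{2\pi i}.$$
So Lemma~\ref{lem:identity} for $f=B$ reads
$$\theta(z)\sum_{x\in\Lambda}B(x)\,e_x(z)=B\Bigl(\frac{\nabla\theta(z)}{2\pi i}\Bigr).$$
In particular, $B(\nabla\theta(z))=0$ whenever $\theta(z)=0$. By (T3), $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
Suppose that $S\subset\Lambda'\cup\Lambda''$, where $\Lambda'$ and $\Lambda''$ are proper subgroups. A nonzero finitely generated abelian group has a nonzero homomorphism to $\R/\Z$. Hence there are $\alpha,\beta\in\E^d\setminus\Lambda^*$ such that $\ip x\alpha\in\Z$ for $x\in\Lambda'$ and $\ip x\beta\in\Z$ for $x\in\Lambda''$.

Put $a=\frac12(\alpha+\beta)$ and $b=\frac12(\alpha-\beta)$. The function
$$f(x)=\cos2\pi\ip xa-\cos2\pi\ip xb=-2\sin\pi\ip x\alpha\,\sin\pi\ip x\beta$$
is admissible and vanishes on $S$. Further,
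$$\sum_{x,y\in\Lambda}\cos\bigl(2\pi\ip{x-y}a\bigr)\,e_x(z)\,e_y(z)=\theta(z+a)\,\theta(z-a),$$
and the same holds for $b$. By Lemma~\ref{lem:identity},
$$\theta(z+a)\,\theta(z-a)=\theta(z+b)\,\theta(z-b).$$
Replacing $z$ by $z+a$, we obtain
$$\theta(z+\alpha+\beta)\,\theta(z)=\theta(z+\alpha)\,\theta(z+\beta).$$
Thus $\Theta\subset(\Theta-\alpha)\cup(\Theta-\beta)$. All three divisors are irreducible, so $\Theta=\Theta-\alpha$ or $\Theta=\Theta-\beta$. By (T2), one of $\alpha$, $\beta$ lies in $\Gamma\cap\E^d=\Lambda^*$, a contradiction.
\end{proof}

\begin{cor}\label{cor:same}
The following conditions are equivalent.
\begin{enumerate}
\item[\rm 1.] $P$ is reducible.
\item[\rm 2.] There are nonzero $w_1,w_2\in\E^d$ with $\ip s{w_1}\ip s{w_2}=0$ for all $s\in S$.
\item[\rm 3.] $\Lambda$ is decomposable.
\end{enumerate}
\end{cor}

\begin{proof}
Let $P=P_1\oplus P_2$, and take a nonzero vector $w_j$ parallel to $P_j$ for $j=1,2$. Every facet of $P$ is parallel to $P_1$ or to $P_2$, so 1 implies 2. The proof of Theorem~\ref{thm:quadric} shows that 2 implies 3. Finally, 3 implies 1 by property~2 of the Introduction.
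\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:facets}]
By Theorem~\ref{thm:quadric}, evaluation embeds the space of quadratic forms into the space of even functions on $S$. Hence $d(d+1)/2\leq|S|/2$.

Let $A_d$ consist of the vectors of $\Z^{d+1}$ with zero coordinate sum. A parity class of $A_d$ is determined by the set of odd coordinates, which has some even size $2k$. The shortest vectors of the class have $k$ entries $1$, $k$ entries $-1$ and zeros elsewhere. There are exactly two of them only if $k=1$. So the facet vectors are the $d(d+1)$ roots.

The roots cannot be split into two nonempty mutually orthogonal sets. Hence $A_d$ is indecomposable, and its Voronoi parallelohedron is irreducible by Corollary~\ref{cor:same}.
\end{proof}

For an arbitrary lattice, Theorems~\ref{thm:quadric} and~\ref{thm:subgroups} apply to each indecomposable summand. In particular, if these summands have ranks $d_1,\ldots,d_k$, then $P$ has at least $\sum_j d_j(d_j+1)$ facets.

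\begin{rem*}
Neither theorem extends one step further. For $d\geq2$ the cubic form $x_1x_2x_3$ vanishes on the roots of $A_d$, and every lattice of rank at least $2$ is a union of three subgroups of index $2$.
\end{rem*}

\begin{rem*}
Theorem~\ref{thm:quadric} also shortens the proof of the main result of~\cite{Mag2013}. By Lemmas~9.1 and~5.2 of that paper, a Voronoi parallelohedron with a two-dimensional free space has a cross, so it is reducible. By Lemma~4.5 there, this statement is equivalent to Voronoi's Conjecture for the sum of a Voronoi parallelohedron and a segment. The dilatations and the induction on dimension are no longer needed.
\end{rem*}

\section{Rigidity of the Delaunay graph}\label{sec:rigid}

We first show that all flexes are polynomial. The translation of flexes into commutative algebra is in the spirit of E.~Kastis and S.~Power~\cite{KP2021}.

\begin{lem}\label{lem:polynomial}
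If $P$ is irreducible, then every flex is the restriction to $\Lambda$ of a polynomial map.
\end{lem}

\begin{proof}
Let $R=\C[\Lambda]$ be the group algebra, with basis $T^x$, $x\in\Lambda$. Let $N$ be the quotient of the free $R$-module $R\otimes\C^d$ by the submodule generated by the elements
$$(T^s-1)\otimes s,\qquad s\in S .$$
A map $u:\Lambda\to\E^d$ defines a $\C$-linear functional $T^x\otimes w\mapsto\ip{u(x)}w$ on $R\otimes\C^d$. If $u$ is a flex, this functional descends to $N$.

The maximal ideals $\mathfrak m_\chi$ of $R$ correspond to the homomorphisms $\chi:\Lambda\to\C\setminus\{0\}$, and
$$N/\mathfrak m_\chi N=\C^d/\operatorname{span}\{s\in S:\ \chi(s)\neq1\}.$$
Let $\chi$ be nontrivial. If this quotient were nonzero, some nonzero $w\in\E^d$ would be orthogonal to all $s\in S$ with $\chi(s)\neq1$. Then the proper subgroups $\ker\chi$ and $\Lambda\cap w^\perp$ would cover $S$, contrary to Theorem~\ref{thm:subgroups}. So $N/\mathfrak m_\chi N=0$.

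The module $N$ is finitely generated. By Nakayama's lemma, the only maximal ideal that can contain its annihilator is the ideal $\mathfrak m_1$ of the trivial character. By the Nullstellensatz, $\mathfrak m_1^kN=0$ for some $k$.

Write $\Delta_yu(x)=u(x+y)-u(x)$. Since $T^y-1\in\mathfrak m_1$, every flex satisfies $\Delta_{y_1}\cdots\Delta_{y_k}u=0$ for all $y_1,\ldots,y_k\in\Lambda$. Hence it is a polynomial of degree less than $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $P$ be reducible, and take $w_1,w_2$ as in Corollary~\ref{cor:same}. Then $u(x)=\ip x{w_1}w_2$ is a flex. It is a linear map of rank one, so it is not trivial.

Let $P$ be irreducible. If $u(x)=Jx+b$ is an affine flex, then the quadratic form $\ip{Jx}x$ vanishes on $S$. By Theorem~\ref{thm:quadric}, $J$ is skew-symmetric. Thus all affine flexes are trivial.

By Lemma~\ref{lem:polynomial}, it remains to exclude polynomial flexes of degree at least $2$. If $u$ is a flex, then so is $\Delta_yu$, and a suitable $y\in\Lambda$ lowers the degree by exactly one. So we may assume that $u$ has degree exactly $2$.

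Write the quadratic part of $u$ as $U(x,x)$, where $U$ is a symmetric bilinear map to $\E^d$. For $y\in\Lambda$ the flex $\Delta_yu$ is affine, with linear part $2U(y,\cdot)$. This linear part is skew-symmetric. Hence the trilinear form $\tau(y,x,w)=\ip{U(y,x)}w$ is symmetric in its first two arguments and skew-symmetric in its last two. Then
$$\tau(y,x,w)=-\tau(y,w,x)=-\tau(w,y,x)=\tau(w,x,y)=\tau(x,w,y)=-\tau(x,y,w)=-\tau(y,x,w).$$
So $U=0$, a contradiction.
\end{proof}

\section{Contractions of facet vectors}\label{sec:contraction}

In this section $\Lambda$ is any lattice, and $B$ is a quadratic form with $B(s)\geq0$ for all $s\in S$. Under the substitution (\ref{eq:subst}),
\begin{equation}\label{eq:B}
B(x)+B(y)=2B(u)+2B(v).
\end{equation}

\begin{lem}\label{lem:min}
For every parity class $c$ one has $\sum_{x\in\Min(c)}B(x)\geq0$.
\end{lem}

\begin{proof}
We use induction on $\mu(c)$. Put $n=|\Min(c)|$. The zero class is trivial, and the case $n=2$ follows from Voronoi's criterion. Let $n>2$.

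Consider the pairs $(x,y)$ of vectors of $\Min(c)$ with $y\neq\pm x$. Under (\ref{eq:subst}) they correspond exactly to the pairs $(u,v)$ with
\begin{equation}\label{eq:pairs}
u\neq0,\qquad v\neq0,\qquad u+v\in c,\qquad |u|^2+|v|^2=\mu(c).
\end{equation}
In such a pair $u$ is shortest in its parity class. Otherwise a shorter $u'$ in the same class would give two vectors $u'\pm v\in c$ whose squared lengths add up to less than $2\mu(c)$.

So, for a fixed $v$, the vectors $u$ satisfying (\ref{eq:pairs}) form either the empty set or the whole set $\Min(c-v)$, and in the latter case $\mu(c-v)<\mu(c)$. By induction, the sum of $B(u)$ over all pairs (\ref{eq:pairs}) is nonnegative. By symmetry the same is true for $B(v)$. Summing (\ref{eq:B}) over these pairs gives
$$2(n-2)\sum_{x\in\Min(c)}B(x)\geq0 .\qedhere$$
\end{proof}

For $t>0$ let $\nu_{c,t}$ be the probability measure on $c$ with weights proportional to $e^{-t|x|^2}$. Let $E_c(t)$ be the mean value of $B$ with respect to $\nu_{c,t}$.

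\begin{lem}\label{lem:mean}
$E_c(t)\geq0$ for all $c$ and all $t>0$.
\end{lem}

\begin{proof}
Put $m(t)=\min_cE_c(t)$. Choose $x$ and $y$ independently according to $\nu_{c,t}$, and define $u,v$ by (\ref{eq:subst}). Condition on the parity classes $c',c''$ of $u,v$. By (\ref{eq:norms}), the vectors $u$ and $v$ are then independent, with distributions $\nu_{c',2t}$ and $\nu_{c'',2t}$. Taking mean values in (\ref{eq:B}), we get $2E_c(t)\geq4m(2t)$. Hence
\begin{equation}\label{eq:double}
m(t)\geq2m(2t).
\end{equation}

As $t\to\infty$, the value $E_c(t)$ tends exponentially fast to the average of $B$ over $\Min(c)$. This average is nonnegative by Lemma~\ref{lem:min}. There are finitely many classes, so there are $C,\delta>0$ such that $m(t)\geq-Ce^{-\delta t}$ for $t\geq1$.

Iterating (\ref{eq:double}), we obtain $m(t)\geq-2^jC\exp(-2^j\delta t)$ for all large $j$. The right-hand side tends to $0$ as $j\to\infty$.
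\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
The form $B(x)=|x|^2-|Lx|^2$ is nonnegative on $S$. The ratio of the two sums in the theorem is the mean value of $e^{tB}$ with respect to $\nu_{c,t}$. By Jensen's inequality and Lemma~\ref{lem:mean}, it is at least $e^{tE_c(t)}\geq1$.

If equality holds, then $B$ is constant on $c$ and $E_c(t)=0$. So $B$ vanishes on a coset of $2\Lambda$. Hence $B=0$, that is, $L$ is orthogonal.
\end{proof}

\section{Remaining questions}

Theorems~\ref{thm:quadric} and~\ref{thm:subgroups} and the bound of Corollary~\ref{cor:facets} are affine invariant. Conjecture~\ref{conj:voronoi} therefore predicts them for all irreducible parallelohedra. For instance, an irreducible parallelohedron with fewer than $d(d+1)$ facets would disprove the conjecture. Our proofs need the Euclidean metric, both for (\ref{eq:norms}) and for the theta function, and we have no proof without it. We also do not know whether equality in Corollary~\ref{cor:facets} forces $S$ to be a linear image of the root system $A_d$.

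\end{document}
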